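\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\scrM}{\mathscr M}
\newcommand{\Bt}{\widetilde B}
\newcommand{\et}{\tilde e}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\title[Smooth bases of Lagrangian fibrations]{A short proof that smooth bases of Lagrangian fibrations are projective spaces}
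\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Hwang and Greb--Lehn, a smooth base of a fibration on a hyperk\"ahler manifold is a projective space. We give a short direct proof that treats projective and non-projective manifolds alike. The hardest step of the earlier proofs is replaced by an estimate for the angle between two flat subbundles.
\end{abstract}

\maketitle

\section{Introduction}

A long-standing conjecture predicts that the base of a fibration $X\to B$ on a hyperk\"ahler manifold of dimension $2n$ is $\P^n$; see \cite{HM} for a survey. A proof for projective fibrations with normal base has recently been announced in \cite{OAI}. Its last step, explained in \cite{Kim}, is to show that $B$ is smooth.

For smooth $B$, the conjecture was proved by Hwang \cite{Hwang} when $X$ is projective. Greb and Lehn \cite{GL} deduced the K\"ahler case from Hwang's theorem by deforming the fibration and applying Siu's rigidity theorem for $\P^n$. Bakker and Schnell \cite{BS} later gave a proof based on Matsushita's computation of higher direct images, Hodge modules, limit mixed Hodge structures, and an irreducibility theorem of Voisin. They split a variation of Hodge structure on a finite cover of $B$, and the most difficult part of their proof is to descend the splitting to $B$. The analytic approach of Li and Tosatti \cite{LT} relies on \cite{Hwang,BS} for this descent. This note proves the full statement without appealing to any of these results.

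\begin{Thm}[Hwang, Greb--Lehn]\label{thm main}
If $f\colon X\to B$ is a fibration on a hyperk\"ahler manifold of dimension $2n$ and the complex space $B$ is smooth, then $B\cong\P^n$.
\end{Thm}

Like the earlier proofs, ours starts from Matsushita's theorem that $B$ is Fano and ends with the characterisation of $\P^n$ by Cho, Miyaoka and Shepherd-Barron \cite{CMSB}. In between we use only standard facts on rational curves, the Hodge decomposition of $H^1$, resolution of singularities, and purity of the branch locus. Minimal rational curves define a multivalued distribution on $B$. Its branches are flat for the Gauss--Manin connection, so the angle between two of them is constant. If two branches came together along a divisor, their angle would tend to zero. The distribution is therefore single-valued, which forces it to be all of $T_B$.

The use of this distribution, of the cover it defines, and of Hamiltonian vector fields over rational curves is due to Hwang. Flatness was established by other means in \cite{BS,LT}. What is new here, as far as we know, is the descent by angles (Lemma~\ref{lem descent}), together with the direct proofs of Lemmas~\ref{lem bounds} and~\ref{lem flat}.

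\section{Preliminaries}

This section fixes the terminology and states the results that we quote.

\begin{definition}
A \emph{hyperk\"ahler manifold} is a simply connected compact K\"ahler manifold $X$ such that $H^0(X,\Omega_X^2)$ is spanned by a symplectic form $\sigma$. A \emph{fibration} on $X$ is a holomorphic surjection $f\colon X\to B$ onto a complex space, where $f_*\sO_X=\sO_B$ and $0<\dim B<\dim X$. We write $X_b=f^{-1}(b)$.
\end{definition}

The basic structure of fibrations is due to Matsushita \cite{Mat99,Mat03}. For the K\"ahler setting see also \cite[Thm.~1 and footnote]{AC} and \cite[\S\S1.2, 1.4]{HM}.

\begin{Prop}\label{prop Matsushita}
In the situation of Theorem~\ref{thm main}, the smooth fibres of $f$ are Lagrangian, and $B$ is a simply connected Fano manifold of dimension $n$ with $\Pic(B)\cong\Z$ and $H^0(B,\Omega_B^k)=0$ for $k>0$.
\end{Prop}

A \emph{rational curve} on a Fano manifold $B$ is a non-constant morphism $g\colon\P^1\to B$. Its \emph{degree} is $\deg g^*T_B$, and it is \emph{free} if $g^*T_B$ is globally generated. Free curves exist, because $B$ is uniruled \cite{Mori}. The next proposition has nothing to do with fibrations.

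\begin{Prop}\label{prop curves}
Let $B$ be a Fano manifold of dimension $n$, let $d$ be the least degree of a free rational curve on $B$, and let $H\subset\operatorname{Hom}(\P^1,B)$ be a connected component of the space of free curves of degree $d$.
\begin{enumerate}
\item $H$ is a smooth quasi-projective variety with $T_gH=H^0(\P^1,g^*T_B)$. For each $u\in\P^1$ the map $H\to B$, $g\mapsto g(u)$, is a submersion. A general $g\in H$ avoids any given closed algebraic subset of codimension at least two.
\item There is a dense Zariski open set $B^\circ\subset B$ such that every rational curve of degree at most $d$ that meets $B^\circ$ is free, and hence has degree $d$.
\item Let $b\in B^\circ$. Every sequence $g_k\in H$ with $g_k(0)=b$ has a subsequence that converges in $H$ after reparametrisation by automorphisms of $\P^1$ fixing $0$.
\item If $d\geq n+1$, then $B\cong\P^n$.
\end{enumerate}
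\end{Prop}

\begin{proof}
For (1) and (2) see \cite[II.3]{Kol}. By (2), a limit cycle of the curves in (3) has a component of degree $d$ through $b$, so it is irreducible, reduced and free. Thus (3) is the properness of unsplit families \cite[II.2]{Kol}. In view of (2), statement (4) is \cite[Cor.~0.4(11)]{CMSB}; see also \cite{Keb}.
\end{proof}

\section{Proof of Theorem \ref{thm main}}

Fix a K\"ahler form $\omega$ on $X$, and take $d$, $H$ and $B^\circ$ as in Proposition~\ref{prop curves}. We shrink $B^\circ$ so that $f$ is smooth over it. Pullbacks of $\sigma$ and $\omega$ are denoted by the same letters.

We first recall the special K\"ahler structure on $B^\circ$, cf.~\cite{Freed}. For $b\in B^\circ$ and $\xi\in T_bB$, let $\psi_\xi$ be the restriction to $X_b$ of $\sigma(\tilde\xi,\cdot)$, where $\tilde\xi$ is any lift of $\xi$. As $X_b$ is Lagrangian, $\xi\mapsto\psi_\xi$ is a well-defined isomorphism $T_bB\cong H^0(X_b,\Omega^1_{X_b})$. Hence $\xi\mapsto\re\psi_\xi$ identifies $T_bB$ with $H^1(X_b,\R)$. We call a subbundle of $T_{B^\circ}$, or of a pullback of $T_{B^\circ}$, \emph{flat} if it is preserved by the resulting real Gauss--Manin connection. Put
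\[
\langle\xi,\xi'\rangle=i\int_{X_b}\psi_\xi\wedge\overline{\psi_{\xi'}}\wedge\omega^{n-1},
\qquad
Q(\eta,\eta')=\int_{X_b}\eta\wedge\eta'\wedge\omega^{n-1},
\]
for $\xi,\xi'\in T_bB$ and $\eta,\eta'\in H^1(X_b,\R)$. The first formula defines a Hermitian metric, with norm $\|\cdot\|$. Its imaginary part is $2Q$, which is parallel because $\omega$ is closed.

We measure the angle between complex subspaces $W,W'\subset T_bB$ of equal dimension by
\[
\delta(W,W')=\sum\nolimits_j\dist(\epsilon_j,W')^2,
\]
where $(\epsilon_j)$ is an orthonormal basis of $W$. It vanishes only if $W=W'$.

\begin{Lem}\label{lem angle}
If $W$ and $W'$ are flat complex subbundles of $T_B$ of the same rank over an open subset of $B^\circ$, then $\delta(W,W')$ is locally constant.
\end{Lem}

\begin{proof}
The orthogonal complement of a complex subspace is also its complement with respect to $Q$. So the orthogonal projections $P,P'$ onto $W,W'$ are parallel real endomorphisms, and $\delta(W,W')$ is half the real trace of $P(1-P')$.
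\end{proof}

We need two bounds for the metric near the boundary. The first is obtained in \cite[\S3]{LT} from the collapsing of Ricci-flat metrics. Here both come from the compactness of $X$.

\begin{Lem}\label{lem bounds}
Let $|\cdot|$ be a smooth Hermitian metric on $B$, and let $D\subset B$ be a prime divisor.
\begin{enumerate}
\item There is a constant $C$ with $|\xi|\leq C\|\xi\|$ for all $\xi\in T_{B^\circ}$.
\item For $x$ in a dense subset of $D_{\mathrm{reg}}$ and any coordinates $(t,w_2,\dots,w_n)$ centred at $x$ with $D=\{t=0\}$, the functions $\|t\partial_t\|$ and $\|\partial_{w_j}\|$ are bounded on $B^\circ$ near $x$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $\xi\in T_bB$ and $p\in X_b$, let $\ell_p(\xi)$ be the least $\omega$-length of a lift of $\xi$ to $T_pX$. The isomorphism $\sigma\colon T_X\to\Omega^1_X$ maps these lifts onto the set of extensions of $\psi_\xi(p)$ to $T_pX$. Since $X$ is compact, $|\psi_\xi(p)|_\omega$ and $\ell_p(\xi)$ are comparable, with uniform constants. All smooth fibres have the same volume, so $\|\xi\|^2$ is uniformly comparable to the mean of $\ell_p(\xi)^2$ over $X_b$. As $df$ is bounded, (1) follows. For (2) it suffices to find lifts of bounded length.

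Take a modification $\rho\colon\widehat X\to X$, with $\widehat X$ smooth, such that the preimage of $D$ is supported on a simple normal crossing divisor. By Sard's theorem, the points of $D_{\mathrm{reg}}$ that are regular values for the maps to $D$ from all strata of this divisor are dense. Let $x$ be one of them. At any point of $\widehat X$ over $x$ we can write $t=z_1^{m_1}\cdots z_k^{m_k}$ with $m_1>0$, where $z_1,\dots,z_k,w_2,\dots,w_n$ are part of a coordinate system. In this chart $m_1^{-1}z_1\partial_{z_1}$ lifts $t\partial_t$, and $\partial_{w_j}$ lifts $\partial_{w_j}$. Finitely many relatively compact pieces of such charts cover the preimage of a neighbourhood of $x$. Applying $d\rho$ gives the required lifts.
\end{proof}

Now consider the submersion $e\colon H\times\P^1\to B$, $(g,u)\mapsto g(u)$. For $g\in H$, the bundle $g^*T_B$ is a sum of line bundles of non-negative degree. Let $W_g$ be the sum of those of positive degree, so that $g^*T_B/W_g$ is trivial. For any two points $u\neq u'$ of $\P^1$, the fibre of $W_g$ at $u$ is
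\begin{align}
W_g(u)&=\{v(u): v\in H^0(\P^1,g^*T_B),\ v(u')=0\}\label{eq sections}\\
&=\{\xi\in T_{g(u)}B:\alpha(\xi)=0\text{ for all }\alpha\in H^0(\P^1,g^*\Omega^1_B)\}.\label{eq forms}
\end{align}
Let $r$ be the maximal rank of $W_g$. It is attained on a dense Zariski open set $H'\subset H$. Our aim is to show that $r=n$.

The following statement is essentially contained in \cite{BS} and \cite{LT}. The idea of applying Hodge theory to the fibre product $\P^1\times_BX$ is taken from \cite[\S2]{BS}.

\begin{Lem}\label{lem flat}
Over a dense open subset of $H'\times\P^1$, in the classical topology, the spaces $W_g(u)$ form a flat subbundle of $e^*T_B$.
\end{Lem}

\begin{proof}
Since $e$ is a submersion, $(H'\times\P^1)\times_BX$ is a manifold. Its projection to $H'$ is proper, so the regular values form a dense open set. Let $S$ be a ball of regular values, and let
\[
F\colon\scrM=(S\times\P^1)\times_BX\longrightarrow S\times\P^1
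\]
be the projection. The fibre $M_g\subset\P^1\times X$ of $\scrM$ over $g\in S$ is a compact K\"ahler manifold, and $H^1(\scrM,\R)=H^1(M_g,\R)$. For $(g,u)\in S\times\P^1$ with $b=g(u)\in B^\circ$, let $I$ be the image of $H^1(\scrM,\R)$ in $H^1(X_b,\R)=T_bB$. These images form a flat subbundle, and so do their $Q$-orthogonal complements $I^\perp$. We show that $W_g(u)=I^\perp$.

Let $\eta$ be a closed real $1$-form on $\scrM$. The closed form $\sigma\wedge\eta\wedge\omega^{n-1}$ has components of types $(n+1,n)$ and $(n+2,n-1)$, and $F_*$ lowers types by $(n,n)$. Hence
\[
\lambda=F_*(\sigma\wedge\eta\wedge\omega^{n-1})
\]
is a closed current of type $(1,0)$. It is therefore a holomorphic $1$-form on $S\times\P^1$, and so it is pulled back from $S$. As $\sigma$ vanishes on $X_b$, the value of $\lambda$ at $(g,u)$ on a vector $v\in T_gS=H^0(\P^1,g^*T_B)$ is
\[
\int_{X_{g(u)}}\psi_{v(u)}\wedge\eta\wedge\omega^{n-1}.
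\]
This integral is thus independent of $u\in g^{-1}(B^\circ)$, and it is zero if $v$ vanishes at some $u'\in g^{-1}(B^\circ)$. Taking real parts and using \eqref{eq sections}, we get $W_g(u)\subset I^\perp$.

Conversely, let $\alpha\in H^0(\P^1,g^*\Omega_B^1)$. The equation $\sigma(\cdot,v_\alpha)=f^*\alpha$ defines a holomorphic section $v_\alpha$ of the pullback of $T_X$ to $M_g$. The composite $f^*\Omega^1_B\to\Omega^1_X\cong T_X\to f^*T_B$ vanishes over $B^\circ$, hence on all of $X$. So $df(v_\alpha)=0$, and $v_\alpha$ is a vector field on $M_g$, tangent to the fibres over $\P^1$. The $(0,1)$-form $\iota_{v_\alpha}\omega$ on $M_g$ is $\bar\partial$-closed. By the Hodge decomposition it is $\bar\partial$-cohomologous to $\bar\varphi$ for a closed holomorphic $1$-form $\varphi$ on $M_g$. For $\xi\in T_bB$ we have $\psi_\xi(v_\alpha)=\alpha(\xi)$, and therefore
\[
\int_{X_b}\psi_\xi\wedge(\varphi+\bar\varphi)\wedge\omega^{n-1}
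=\int_{X_b}\psi_\xi\wedge\iota_{v_\alpha}\omega\wedge\omega^{n-1}
=\frac{\alpha(\xi)}{n}\int_{X_b}\omega^n.
\]
If $\xi\in I^\perp$, the left side has real part zero, so $\re\alpha(\xi)=0$. The same holds for $i\alpha$, whence $\alpha(\xi)=0$. By \eqref{eq forms}, $\xi\in W_g(u)$.
\end{proof}

Let $\Sigma$ be the closure of the image of the morphism
\[
H'\times\P^1\longrightarrow\Gr(r,T_B),\qquad(g,u)\longmapsto W_g(u).
\]
A flat subbundle of $e^*T_{B^\circ}$ is locally pulled back from $B^\circ$. By Lemma~\ref{lem flat}, this morphism thus factors locally through $e$ on a dense open set, and so the irreducible variety $\Sigma$ is generically finite over $B$. Let $\nu\colon\Bt\to B$ be the normalisation of $B$ in the function field of $\Sigma$. As $H\times\P^1$ is normal, we obtain a factorisation
\[
e\colon H\times\P^1\xrightarrow{\ \et\ }\Bt\xrightarrow{\ \nu\ }B,
\]
where $\et$ is dominant and $\et(g\circ\phi,u)=\et(g,\phi(u))$ for $\phi\in\operatorname{Aut}(\P^1)$.

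Shrink $B^\circ$ so that $\Sigma$ is finite and \'etale over it, and put $U=\nu^{-1}(B^\circ)$, an open subset of both $\Bt$ and $\Sigma$. A point $z\in U$ is then the same thing as a subspace $W_z\subset T_{\nu(z)}B=T_zU$ belonging to $\Sigma$. In particular,
\begin{equation}\label{eq distinct}
W_z\neq W_{z'}\quad\text{for distinct $z,z'\in U$ with $\nu(z)=\nu(z')$.}
\end{equation}
The spaces $W_z$ form an algebraic subbundle $W\subset T_U$. It is flat on a dense open set by Lemma~\ref{lem flat}, hence on all of $U$ by continuity. It extends to a subbundle of $T_{\Bt}$, still called $W$, over a smooth Zariski open set $U_1\supset U$ whose complement in $\Bt$ has codimension at least two.

The next lemma holds on any Fano manifold on which the spaces $W_g(u)$ define such a cover. It is a weak form of the structure theory in \cite{Araujo} and \cite[\S2]{Hwang}, and it is all that we need of that theory.

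\begin{Lem}\label{lem tangent}
Let $R\subset\Bt$ be a prime divisor along which $\nu$ is ramified. Then $W$ is tangent to $R$ at every point $y\in R_{\mathrm{reg}}\cap U_1$.
\end{Lem}

\begin{proof}
Otherwise some local holomorphic section $\xi$ of $W$ is transverse to $R$ at $y$, and its integral curve through any point $z$ close to $y$ meets $R\cap U_1$. Since $\et$ is dominant, we can take $z=\et(g,0)$ with $g\in H'$ and $b=g(0)\in B^\circ$. Let $\Gamma$ be the connected component of the smooth variety $\{h\in H:h(0)=b\}$ that contains $g$, and put $Z=\et(\Gamma\times\P^1)$. This set is constructible, and it is compact by Proposition~\ref{prop curves}(3). So it is a closed irreducible subvariety through $z$.

The tangent space $T_h\Gamma$ consists of the sections of $h^*T_B$ that vanish at $0$. By \eqref{eq sections}, the differential of $e|_{\Gamma\times\P^1}$ at a general point $(h,u)$ has image $W_h(u)$. By generic smoothness, the tangent space of $Z$ at a general point is therefore the fibre of $W$. Thus $\xi$ is tangent to $Z$, its flow preserves $Z$, and $Z$ meets $R\cap U_1$. But $d\nu$ is not surjective at points of $R\cap U_1$, whereas $e=\nu\circ\et$ is a submersion. This is a contradiction.
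\end{proof}

\begin{Lem}\label{lem descent}
The map $\nu$ is an isomorphism.
\end{Lem}

\begin{proof}
Suppose not. As $B$ is simply connected, purity of the branch locus shows that $\nu$ is ramified along a prime divisor $R$. Choose $y\in R_{\mathrm{reg}}\cap U_1$ such that Lemma~\ref{lem bounds}(2) applies to $D=\nu(R)$ at $\nu(y)$, and such that in coordinates centred at $y$ and $\nu(y)$ the map $\nu$ is
\[
(s,w)\longmapsto(t,w)=(s^m,w),\qquad m\geq2,\quad w=(w_2,\dots,w_n).
\]
Let $N$ be a small polydisc around $y$. For $z=(s,w)\in N\cap U$ put $z'=(\zeta s,w)$, where $\zeta=\exp(2\pi i/m)$. Then $z$ and $z'$ are distinct points with the same image in $B^\circ$. Since $N\cap U$ is connected, Lemma~\ref{lem angle} and \eqref{eq distinct} show that $\delta(W_z,W_{z'})$ is a positive constant.

Take a holomorphic frame $\xi_1,\dots,\xi_r$ of $W$ on $N$, and write $\xi_c=\sum c_j\xi_j$ for $c\in\C^r$. By Lemma~\ref{lem tangent}, the coefficient of $\partial_s$ in $\xi_c$ is divisible by $s$. As $d\nu(s\partial_s)=m\,t\partial_t$, we have
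\[
d\nu\bigl(\xi_c(z)\bigr)=a_1(c,z)\,t\partial_t+\sum_{j\geq2}a_j(c,z)\,\partial_{w_j},
\]
where the $a_j$ are linear in $c$ and holomorphic in $z\in N$. For $c\neq0$ the vector $\xi_c(y)=\sum_{j\geq2}a_j(c,y)\partial_{w_j}$ is non-zero. Moreover, $a_j(c,z)-a_j(c,z')=O(|s|\,|c|)$ for all $j$. The two parts of Lemma~\ref{lem bounds} now give a constant $C$ such that
\[
\bigl\|d\nu(\xi_c(z))\bigr\|\geq C^{-1}|c|
\qquad\text{and}\qquad
\bigl\|d\nu(\xi_c(z))-d\nu(\xi_c(z'))\bigr\|\leq C\,|s|\,|c|
\]
for all $c$ and all $z\in U$ near $y$. Hence every unit vector of $W_z$ is within distance $C^2|s|$ of $W_{z'}$. So $\delta(W_z,W_{z'})\to0$ as $z\to y$, a contradiction.
\end{proof}

By Lemma~\ref{lem descent}, $W$ is a subbundle of $T_B$ over an open set $U_1\subset B$ whose complement has codimension at least two. The determinant of $T_B/W$ extends to a line bundle $L$ on $B$. A general $g\in H'$ maps into $U_1$ and meets $B^\circ$, so $g^*W=W_g$ and $g^*L$ is trivial. As $\Pic(B)\cong\Z$, the bundle $L$ is trivial too. The inclusion $L^{-1}\subset\Omega_B^{n-r}$ over $U_1$ then gives a non-zero holomorphic $(n-r)$-form, which extends to $B$ by Hartogs' theorem. Proposition~\ref{prop Matsushita} implies $r=n$.

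Thus all $n$ summands of $g^*T_B$ have positive degree. One of them has degree at least $2$, because $dg\colon T_{\P^1}\to g^*T_B$ is non-zero. Hence $d\geq n+1$, and $B\cong\P^n$ by Proposition~\ref{prop curves}(4). \qed

\end{document}
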